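\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\Hs}{\dot H^s}
\newcommand{\fl}{(-\Delta)^s}

\begin{document}
\title[Nonlocal scalar field equations by test functions]
{Ground states of nonlocal scalar field equations: a short proof by test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhakta and Mukherjee that
\[
\fl u+\eps u=|u|^{p-2}u-|u|^{q-2}u\quad\text{in }\Rn,
\qquad 0<s<1,\quad N>2s,\quad q>p>2,
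\]
has, for $0<\eps<\eps_*$, a positive, radially decreasing, H\"older continuous
ground state which is asymptotic to a multiple of $|x|^{-N-2s}$. Regularity, the
Poho\v zaev identity and the exact tail are all obtained by testing the weak
equation. No Schauder theory, extension problem, resolvent kernel, barrier or
compact embedding enters this proof. The same lemmas then give short proofs of
the asymptotic profiles and of the uniqueness of ground states as $\eps\to0$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Fix $s\in(0,1)$, $N>2s$ and $q>p>2$. This paper is about the least energy
solutions, or ground states, of
\begin{equation}\tag{$\mathcal P_\eps$}\label{P}
\fl u+\eps u=|u|^{p-2}u-|u|^{q-2}u\quad\text{in }\Rn,
\qquad u\in H^s(\Rn)\cap L^q(\Rn),
\end{equation}
where $\eps>0$ and $\fl$ is the Fourier multiplier $|\xi|^{2s}$.

For $s=1$, ground states were constructed by Berestycki and Lions \cite{BL}, and
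their limits as $\eps\to0$ were found by Moroz and Muratov \cite{MM}. For $s<1$,
existence for general nonlinearities is treated in \cite{CW,BKS,A}, and two-sided
decay bounds in \cite{FQT}. Problem \eqref{P} was studied by Bhakta and Mukherjee
\cite{BM}. Their existence theorem combines constrained minimization with three
substantial results: the Schauder estimates of \cite{RS1}, the Poho\v zaev
identity of \cite[Theorem A.1]{BM0}, and the eigenfunction asymptotics of
\cite[Lemma C.2]{FLS}, which rest on an analysis of the resolvent kernel of
$\fl$. The later work \cite{BDG} on a related equation uses the same three
results. We show that they can be replaced by the following observations.
\begin{itemize}
\item Comparing a solution with its \emph{translates} shows in one step that it
is Lipschitz.
\item Comparing it with its \emph{dilates} then gives the Poho\v zaev identity.
\item Testing with a bump function on a \emph{distant annulus} gives the exact
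tail, without any preliminary bound on the rate of decay.
\end{itemize}

Our main purpose is to prove the following statement. It is
\cite[Theorem 1.1]{BM}, with Lipschitz in place of H\"older continuity and with
the constants identified. Put
\[
\eps_*:=\max_{t>0}\Big(\frac2p\,t^{p-2}-\frac2q\,t^{q-2}\Big)>0,\qquad
c_{N,s}:=\frac{4^s s\,\Gamma(N/2+s)}{\pi^{N/2}\,\Gamma(1-s)},\qquad
2^*:=\frac{2N}{N-2s}.
\]

\begin{theorem}\label{t:main}
Let $N>2s$ and $q>p>2$. For every $\eps\in(0,\eps_*)$, problem \eqref{P} has a
ground state $u_\eps$ which is radial, strictly decreasing in $|x|$ and Lipschitz
on $\Rn$. It satisfies $0<u_\eps\le1$ and
\[
u_\eps(x)=C_\eps|x|^{-(N+2s)}+o\big(|x|^{-(N+2s)}\big)\quad\text{as }|x|\to\infty,
\qquad C_\eps=\frac{c_{N,s}}{\eps}\int_{\Rn}u_\eps\in(0,\infty).
\]
For $\eps\ge\eps_*$ there is no nontrivial solution.
\end{theorem}

Beyond basic real analysis, the proof uses only the Sobolev inequality and the
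rearrangement inequality. Several of its ideas have predecessors. The variational
problem is equivalent to that of \cite{BL}, and the use of Helly's theorem after
rearrangement follows Lieb \cite{L}. Ros-Oton and Serra \cite{RS2} tested with
dilates to derive a Poho\v zaev identity. Closest to our Lemma \ref{l:Phz} is the
work of Ortega \cite{O} on bounded domains. He reads the identity off an energy
remainder, which he estimates by comparing the equations of a solution and of its
deformation and by quoting interior regularity theory. Lemma \ref{l:Lip} is in
the spirit of regularity arguments for convolution equations
$J*u-u+f(u)=0$, as in \cite{BFRW}. The last step of Lemma \ref{l:tail} is the
usual Tauberian use of monotonicity.

\subsection{Asymptotic behavior and local uniqueness}
The same tools shorten the proofs of the results of \cite{BM} on the limit
$\eps\to0$. Let $U_1$ be the positive multiple of $(1+|x|^2)^{-(N-2s)/2}$ that
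solves $\fl U=U^{2^*-1}$, and let $U_\la:=\la^{-(N-2s)/2}U_1(\cdot/\la)$. For
$p<2^*$, let $Q$ be the radial ground state of $\fl Q+Q=Q^{p-1}$.

\begin{theorem}\label{t:prof}
Every ground state of \eqref{P} is radial after a translation. Let $u_\eps$ be
radial ground states and let $\eps\to0$. The following limits hold in
$\Hs\cap L^q\cap C^{0,\gamma}(\Rn)$ for all $\gamma\in(0,1)$, and in {\rm(i)} and
{\rm(iii)} also in $L^2$.
\begin{itemize}
\item[(i)] If $p=2^*$ and $N>4s$, there is $\la_*>0$ such that
\[
\la_\eps^{\frac{N-2s}2}u_\eps(\la_\eps\,\cdot)\to U_1,\qquad
\la_\eps:=\la_*\,\eps^{-\frac{p-2}{2s(q-2)}}.
\]
In particular $\eps^{-1/(q-2)}u_\eps(0)\to U_{\la_*}(0)$.
\item[(ii)] If $p>2^*$, every sequence $\eps_n\to0$ has a subsequence along which
$u_{\eps_n}$ converges to a ground state of $\fl u=u^{p-1}-u^{q-1}$.
\item[(iii)] If $p<2^*$, then $\eps^{-1/(p-2)}u_\eps(\eps^{-1/(2s)}\,\cdot)\to Q$.
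\end{itemize}
\end{theorem}

\begin{theorem}\label{t:uni}
Let $p<2^*$, or let $p=2^*$ and $N>4s$. For all small $\eps>0$, the ground state
of \eqref{P} is unique up to translation.
\end{theorem}

\begin{remark}
These statements correspond to Theorems 1.3--1.7 of \cite{BM}. As in the proof
given there, (ii) concerns subsequences. The amplitude exponent in (iii) is
printed there as $1/(s(p-2))$, but the scaling requires $1/(p-2)$. The three
regimes come from \cite{MM}, and fixing the critical scale in advance follows
\cite{MaM,BDG}. For uniqueness we keep the scheme of \cite{BM}, but normalize in
$L^2$. This removes the Kato inequality, the Kelvin transform and the Moser
iteration. We neither use nor reprove the moving plane theorem
\cite[Theorem 1.2]{BM}, which concerns arbitrary positive solutions.
\end{remark}

Sections \ref{s:pre} and \ref{s:ex} contain the complete proof of Theorem
\ref{t:main}. Theorems \ref{t:prof} and \ref{t:uni} are proved in Sections
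\ref{s:prof} and \ref{s:uni}. Only these last two sections use the known
classification and nondegeneracy theorems for the limit equations.

\medskip
\noindent{\bf Notations.} Integrals and function spaces are over $\Rn$ unless
indicated otherwise. We write $\|\cdot\|_t$ for the $L^t$ norm and $B_R$ for the
ball $\{|x|<R\}$. The positive constants $c,C$ may change at each occurrence.

\section{Preliminaries}\label{s:pre}

Write $f(t):=-\eps t+|t|^{p-2}t-|t|^{q-2}t$ and $F(t):=\int_0^tf$. Then $F$ takes
a positive value if and only if $\eps<\eps_*$. For some $C_0=C_0(\eps)$ and all
$t\in\R$,
\begin{equation}\label{growth}
f'(t)\le C_0|t|^{2^*-2},\qquad
F(t)+\frac\eps4t^2+\frac1{2q}|t|^q\le C_0|t|^{2^*},
\end{equation}
because both left-hand sides are nonpositive for small and for large $|t|$.

\subsection{Fractional Sobolev spaces}
Set $k(y):=c_{N,s}|y|^{-N-2s}$ and
\[
\langle u,v\rangle:=\frac12\iint\big(u(x)-u(y)\big)\big(v(x)-v(y)\big)k(x-y)\,dx\,dy,
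\qquad [u]^2:=\langle u,u\rangle .
\]
Let $\Hs:=\{u\in L^{2^*}:[u]<\infty\}$, $H^s=\Hs\cap L^2$ and $X:=H^s\cap L^q$.
For $w\in\Hs$, the Sobolev and rearrangement inequalities (see \cite{FS}) read
\[
\|w\|_{2^*}\le C[w],\qquad [w^*]\le[w],
\]
where $w^*$ is the symmetric decreasing rearrangement of $|w|$.

If $\va\in C_c^\infty$, then $\fl\va$ is bounded and continuous, and
\begin{equation}\label{off}
\langle w,\va\rangle=\int w\,\fl\va\quad(w\in H^s),\qquad
\fl\va=-k*\va\quad\text{outside }\operatorname{supp}\va .
\end{equation}
If $\theta:\R\to\R$ is Lipschitz and nondecreasing with $\theta(0)=0$, then
$\theta(w)\in X$ for $w\in X$, and
\begin{equation}\label{mono}
\text{the integrand defining }\langle w,\theta(w)\rangle\text{ is nonnegative.}
\end{equation}
Finally, if $w\ge0$ is radial and nonincreasing, integration over $B_{|x|}$ gives
\begin{equation}\label{rad}
w(x)\le C\|w\|_t\,|x|^{-N/t}.
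\end{equation}

\begin{definition}
A \emph{solution} of \eqref{P} is a function $u\in X\setminus\{0\}$ such that
$\langle u,\va\rangle=\int f(u)\va$ for all $\va\in X$. A \emph{ground state} is
a nonnegative solution which minimizes
\[
E(u):=\frac12[u]^2-\int F(u)
\]
among all solutions, whatever their sign.
\end{definition}

\subsection{Qualitative properties of solutions}

\begin{lemma}[A priori bound]\label{l:max}
Every solution satisfies $|u|\le1$.
\end{lemma}

\begin{proof}
By \eqref{mono}, $\int f(u)(u-1)^+\ge0$. Since $f<0$ on $(1,\infty)$, this forces
$u\le1$. The same applies to $-u$.
\end{proof}

\begin{lemma}[Regularity]\label{l:Lip}
Every solution is Lipschitz, and
$\|\nabla u\|_\infty\le C\|u\|_\infty^{1+\frac{p-2}{2s}}$ with $C=C(N,s,p,q)$.
\end{lemma}

\begin{proof}
Let $m:=\|u\|_\infty\le1$. Since $\int f(u)u=[u]^2>0$, we have $\eps\le m^{p-2}$.
Hence $|f'|\le L:=(p+q)m^{p-2}$ on $[-m,m]$.

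We place a smooth kernel of mass $2L$ below $k$. Fix an even nonzero
$\rho_1\in C_c^\infty$ with $0\le\rho_1\le k$. Put
$\rho:=r^{-N-2s}\rho_1(\cdot/r)$, with $r$ chosen so that $\int\rho=2L$. Then
$0\le\rho\le k$ and $\|\nabla\rho\|_1=CL^{1+1/(2s)}$.

For $h\ne0$ let $d:=u(\cdot+h)-u$. Moving the difference onto $\rho$, we find
\[
|\rho*d|\le m|h|\,\|\nabla\rho\|_1=L\kappa,\qquad \kappa:=CL^{1/(2s)}m|h|.
\]
Test the equations of $u(\cdot+h)$ and $u$ with $z:=(d-\kappa)^+\in X\cap L^1$
and subtract. By \eqref{mono}, replacing $k$ by $\rho$ can only decrease
$\langle d,z\rangle$. Therefore
\[
L\int d\,z\ \ge\ \langle d,z\rangle\ \ge\ \int(2Ld-\rho*d)\,z\ \ge\
L\int(2d-\kappa)\,z .
\]
Thus $\int z^2=\int(d-\kappa)z\le0$, that is, $d\le\kappa$ a.e. As $h$ is
arbitrary, the lemma follows.
\end{proof}

\begin{lemma}[Poho\v zaev identity]\label{l:Phz}
Every solution satisfies $[u]^2=2^*\int F(u)$, and hence $E(u)=\frac sN[u]^2$.
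\end{lemma}

\begin{proof}
For $\la\in[\frac12,2]$ put
\[
u_\la:=u(\cdot/\la),\qquad d:=u_\la-u,\qquad W:=C_0(|u|+|u_\la|)^{2^*-2}.
\]
By \eqref{growth}, $f'\le W(x)$ between $u(x)$ and $u_\la(x)$. Since
$u\in L^{2^*}$, the norm of $W$ in $L^{N/(2s)}(\Rn\setminus B_R)$ tends to $0$ as
$R\to\infty$, uniformly in $\la$. By the H\"older and Sobolev inequalities we can
fix $R$ so that $\int_{|x|>R}Wd^2\le\frac12[d]^2$. On $B_R$, the two preceding
lemmas give $W\le C$ and $|d|\le C|\la-1|$. So
\begin{equation}\label{Wd}
\int Wd^2\le\frac12[d]^2+C|\la-1|^2 .
\end{equation}
Now $\la^{2s}\fl u_\la=f(u_\la)$. Testing this equation and that of $u$ with $d$
gives
\[
[d]^2=(1-\la^{2s})\langle u_\la,d\rangle+\int\big(f(u_\la)-f(u)\big)d
\le C|\la-1|\,[d]+\int Wd^2 .
\]
With \eqref{Wd}, this yields $[d]\le C|\la-1|$ and then $\int Wd^2\le C|\la-1|^2$.
By $\langle u,d\rangle=\int f(u)d$ and Taylor's formula,
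\[
E(u_\la)-E(u)=\frac12[d]^2-\int\big(F(u_\la)-F(u)-f(u)d\big)
\ge-\frac12\int Wd^2\ge-C|\la-1|^2 .
\]
This holds on both sides of $\la=1$. Hence the smooth function
$E(u_\la)=\frac12\la^{N-2s}[u]^2-\la^N\int F(u)$ has derivative zero at $\la=1$,
which is the identity.
\end{proof}

\begin{remark}\label{r:zero}
If $p>2^*$, the bound on $f'$ in \eqref{growth} also holds for $\eps=0$. The
three proofs above then apply unchanged, with $X=\Hs\cap L^q$.
\end{remark}

\begin{lemma}[Asymptotics]\label{l:tail}
Let $u\ge0$ be a radial nonincreasing solution. Then $u\in L^1$ and
\[
\lim_{|x|\to\infty}|x|^{N+2s}u(x)=\frac{c_{N,s}}\eps\,\|u\|_1 .
\]
In particular $u>0$ everywhere.
\end{lemma}

\begin{proof}
For $t\ge0$ we have $f(t)\le-\frac\eps2t+Ct^2$. Testing with $\min\{u/\eta,1\}$,
$\eta>0$, and using \eqref{mono}, we get
\[
\frac\eps2\int u\min\{u/\eta,1\}\le C\|u\|_2^2 .
\]
Letting $\eta\to0$ shows that $u\in L^1$.

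Let $0\le\va\in C_c^\infty(\Rn\setminus\{0\})$ with $\int\va=1$, and test with
$\va(\cdot/R)$. By \eqref{off} and dominated convergence, as $R\to\infty$,
\[
R^{N+2s}\int f(u(Ry))\va(y)\,dy=\int u(x)\,\big(\fl\va\big)(x/R)\,dx
\ \longrightarrow\ -\|u\|_1\int k\va .
\]
On $\operatorname{supp}\va$ we have $u(Ry)\to0$ uniformly, and so
$f(u(Ry))=-(\eps+o(1))u(Ry)$. Thus
\[
R^{N+2s}\int u(Ry)\va(y)\,dy\ \longrightarrow\ \frac{\|u\|_1}\eps\int k\va .
\]
The integral on the left is at most $u(Re_1)$ if $\va$ is supported in
$\{1<|y|<1+\eta\}$, and at least $u(Re_1)$ if $\va$ is supported in
$\{1-\eta<|y|<1\}$. In both cases $\int k\va\to c_{N,s}$ as $\eta\to0$. This
proves the limit. Since the limit is positive and $u$ is nonincreasing, $u>0$.
\end{proof}

\begin{lemma}[Strict monotonicity]\label{l:strict}
A radial nonincreasing solution is strictly decreasing.
\end{lemma}

\begin{proof}
Otherwise $u$ is constant on a ball $B$ centered at some point $te_1$, $t>0$. Let
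$\sigma$ be the reflection in $\{x_1=t\}$, let $H:=\{x_1<t\}$ and
$d:=u-u\circ\sigma$. Then $d=0$ on $B$, $d\ge0$ on $H$ and $d\circ\sigma=-d$. Also
$d\not\equiv0$, for otherwise $u\in L^2\setminus\{0\}$ would be periodic in
$x_1$. Take a nonzero $\va\in C_c^\infty(B\cap H)$ with $\va\ge0$. By
\eqref{off},
\[
0=\int\big(f(u)-f(u\circ\sigma)\big)\va=\langle d,\va\rangle
=-\int_H\int_H\va(x)d(y)\big(k(x-y)-k(x-\sigma y)\big)\,dy\,dx .
\]
The right-hand side is negative, since $|x-y|<|x-\sigma y|$ for $x,y\in H$. This
is a contradiction.
\end{proof}

\section{Variational characterization of the ground states}\label{s:ex}

\subsection{Existence of a maximizer}
Let $0<\eps<\eps_*$ and set
\[
M=M(F):=\sup\Big\{2^*\int F(w):\ w\in\Hs,\ [w]\le1\Big\}.
\]
By \eqref{growth} and the Sobolev inequality, the integrals are defined in
$[-\infty,\infty)$ and $M<\infty$. The dilation $w\mapsto w(\cdot/\la)$ multiplies
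both $\int F(w)$ and $[w]^{2^*}$ by $\la^N$. Therefore
\begin{equation}\label{ineq}
2^*\int F(w)\le M[w]^{2^*}\qquad\text{for all }w\in\Hs .
\end{equation}
Moreover $M>0$. Indeed, choose $\zeta>0$ with $F(\zeta)>0$. Then
$w=\zeta\min\{1,(R+1-|x|)^+\}$ satisfies $\int F(w)\ge cR^N-CR^{N-1}>0$ for large
$R$.

\begin{proposition}\label{p:max}
Equality holds in \eqref{ineq} for some nonnegative, radial, nonincreasing
$w\in X\setminus\{0\}$.
\end{proposition}

\begin{proof}
Take a maximizing sequence $(w_n)$ for $M$. Since $F$ is even, we may assume that
$w_n=w_n^*$. By \eqref{rad}, $w_n(x)\le C|x|^{-(N-2s)/2}$. Helly's theorem gives a
subsequence converging pointwise in $\Rn\setminus\{0\}$ to a radial nonincreasing
$w\ge0$. By Fatou's lemma, $w\in L^{2^*}$ and $[w]\le1$.

The function $F$ is bounded above, and nonpositive near $0$. So
$F(w_n)\le C\mathbf 1_{B_R}$ with $C$ and $R$ independent of $n$. Fatou's lemma,
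applied to $C\mathbf 1_{B_R}-F(w_n)$, gives $2^*\int F(w)\ge M$. Hence $w\neq0$
and equality holds in \eqref{ineq}. Finally, \eqref{growth} and
$\int F(w)>-\infty$ show that $w\in L^2\cap L^q$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Let $u$ be the dilate of $w$ for which $M[u]^{2^*-2}=1$. The $C^1$ functional
\begin{equation}\label{Phi}
v\mapsto\frac M{2^*}[v]^{2^*}-\int F(v)
\end{equation}
is nonnegative on $X$ and vanishes at $u$. Its derivative at $u$, which is
$\va\mapsto\langle u,\va\rangle-\int f(u)\va$, is therefore zero. So $u$ solves
\eqref{P}.

If $v$ is any solution, Lemma \ref{l:Phz} and \eqref{ineq} give
\begin{equation}\label{gs}
[v]^2=2^*\int F(v)\le M[v]^{2^*}.
\end{equation}
Hence $[v]\ge[u]$ and $E(v)=\frac sN[v]^2\ge\frac sN[u]^2=E(u)$. Thus $u_\eps:=u$
is a ground state. Its other properties are given by Lemmas \ref{l:max},
\ref{l:Lip}, \ref{l:tail} and \ref{l:strict}. If $\eps\ge\eps_*$, then $F\le0$,
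and Lemma \ref{l:Phz} excludes solutions.\qed

\section{Asymptotic profiles}\label{s:prof}

\subsection{Known results}
From here on we also use the following theorems.
\begin{itemize}
\item[(A)] \cite[Theorem A.1]{FS}. If $0\le w\in\Hs$ and $[w^*]=[w]$, then $w$ is
a translate of $w^*$.
\item[(B)] \cite{L}. The nonnegative radial extremals of the Sobolev inequality
are the positive multiples of the functions $U_\la$.
\item[(C)] \cite[Section 3]{FLS}. For $2<p<2^*$, the function $Q$ is the only
nonnegative radial solution $V\in H^s\setminus\{0\}$ of $\fl V+V=V^{p-1}$ for which
$L_V:=\fl+1-(p-1)V^{p-2}$ has Morse index one. The kernel of $L_Q$ in $L^2$ is
spanned by the $\partial_{x_j}Q$.
\item[(D)] \cite[Theorem 1.1]{DPS}. The bounded solutions of
$\fl\psi=(2^*-1)U_\la^{2^*-2}\psi$ are the linear combinations of
$\partial_\la U_\la$ and the $\partial_{x_j}U_\la$.
\end{itemize}

\subsection{Proof of Theorem \ref{t:prof}}
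Any ground state $v$ has $[v]=[u]$, so it gives equality in \eqref{gs}. Then
\eqref{ineq}, applied to $v^*$, forces $[v^*]=[v]$. By (A), a translate of $v$ is
radial and nonincreasing.

Let $\eps_n\to0$, and let $u_n$ be corresponding radial ground states. Put
$v_n(x):=\mu_n^{-1}u_n(\mu_n^{-(p-2)/(2s)}x)$. Then $\fl v_n=G_n'(v_n)$, where
\[
G_n(t):=-\frac{a_n}2t^2+\frac1p|t|^p-\frac{b_n}q|t|^q,\qquad
a_n:=\eps_n\mu_n^{2-p},\quad b_n:=\mu_n^{q-p}.
\]
We choose $\mu_n$ as follows.
\[
\begin{array}{c|c|c|c}
 &\mu_n&\text{coefficients}&(a,b):=\lim(a_n,b_n)\\ \hline
p<2^*&\eps_n^{1/(p-2)}&a_n=1&(1,0)\\
p=2^*&\eps_n^{1/(q-2)}&a_n=b_n&(0,0)\\
p>2^*&1&b_n=1&(0,1)
\end{array}
\]
Let $G:=\lim G_n$, $M_n:=M(G_n)$ and $M_\infty:=M(G)$. In each case
\begin{equation}\label{G}
G_n\le G,\qquad G(t)+\frac a4t^2+\frac b{2q}|t|^q\le C|t|^{2^*}.
\end{equation}
So $0<M_n\le M_\infty<\infty$, and \eqref{ineq} holds for $G_n$ and $G$ with these
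constants. The rescaling multiplies the two terms of the energy by the same
factor. Equality in \eqref{gs} therefore becomes
\begin{equation}\label{vn}
[v_n]^2=2^*\int G_n(v_n)=M_n[v_n]^{2^*}.
\end{equation}

\smallskip\noindent{\bf Step 1:} {\em Integral bounds.}
Let $[w]\le1$ and $\int G(w)>-\infty$. By \eqref{G} and interpolation, each power
occurring in $G(w)$ is integrable. The truncations
$w_\eta:=\min\{(|w|-\eta)^+,1/\eta\}$ lie in $X$ and satisfy $[w_\eta]\le1$. Hence
$\liminf M_n\ge2^*\int G(w_\eta)$, and the right-hand side tends to $2^*\int G(w)$
as $\eta\to0$. So $M_n\to M_\infty$, and by \eqref{vn}
\[
[v_n]\to\ell,\qquad\text{where }M_\infty\ell^{2^*-2}=1 .
\]

If $p<2^*$, then \eqref{G} and $\int G(v_n)>0$ show that $\|v_n\|_2$ is bounded.

If $p=2^*$, put $J(w):=\frac12\|w\|_2^2+\frac1q\|w\|_q^q$, so that
$\int G_n(w)=\int G(w)-a_nJ(w)$. We have $U_\la\in X$ because $N>4s$. By (B) and
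the equation of $U_\la$, we also have $[U_\la]=\ell$. Using \eqref{ineq} for $G_n$
at $U_\la$, and then \eqref{vn}, we obtain
\[
M_\infty-2^*a_n\frac{J(U_\la)}{\ell^{2^*}}\le M_n\le
M_\infty-2^*a_n\frac{J(v_n)}{[v_n]^{2^*}} .
\]
As $J(U_\la)=c_1\la^{2s}+c_2\la^{-(q-2^*)(N-2s)/2}$ with $c_1,c_2>0$, it has a
unique minimum point $\la_*$. We conclude that
\begin{equation}\label{J}
\limsup J(v_n)\le J(U_{\la_*}).
\end{equation}
In particular $\|v_n\|_2$ and $\|v_n\|_q$ are bounded.

\smallskip\noindent{\bf Step 2:} {\em Compactness.}
The estimate of Lemma \ref{l:Lip} is invariant under our rescaling, so it holds
for $v_n$. With $m_n:=v_n(0)$, it shows that $v_n\ge m_n/2$ on a ball of radius
$c\,m_n^{-(p-2)/(2s)}$. Hence
\[
\|v_n\|_t^t\ge c\,m_n^{\,t-N(p-2)/(2s)} .
\]
Take $t=2^*$ if $p<2^*$, and $t=q$ if $p=2^*$. The exponent is then positive, so
$m_n$ is bounded. If $p>2^*$, then $m_n\le1$ by Lemma \ref{l:max}. Thus the $v_n$
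are uniformly Lipschitz, and \eqref{rad} gives
\begin{equation}\label{dom}
v_n\le C(1+|x|)^{-N/2}\ \text{ if }p\le2^*,\qquad
v_n\le C(1+|x|)^{-N/2^*}\ \text{ if }p>2^* .
\end{equation}
By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence converges
to some $V$ uniformly, in $C^{0,\gamma}\cap L^p\cap L^q$, and weakly in $\Hs$. By
\eqref{vn}, \eqref{G} and Fatou's lemma for the quadratic term,
\[
\ell^2\le\liminf2^*\!\int G(v_n)\le\limsup2^*\!\int G(v_n)\le2^*\!\int G(V)
\le M_\infty[V]^{2^*}\le M_\infty\ell^{2^*}=\ell^2 .
\]
So equality holds throughout. It follows that $[V]=\ell$ and $v_n\to V$ in $\Hs$.
If $a=1$, it also follows that $v_n\to V$ in $L^2$. Moreover $V$ minimizes the
functional \eqref{Phi} formed with $G$ and $M_\infty$, and hence $\fl V=G'(V)$.

\smallskip\noindent{\bf Step 3:} {\em Identification of the limit.}
If $p>2^*$, Remark \ref{r:zero} and the argument of \eqref{gs} show that $V$ is a
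ground state of the limit equation in $\Hs\cap L^q$. This proves (ii).

If $p=2^*$, then $V=U_\la$ for some $\la$, by (B). Fatou's lemma and \eqref{J}
force $\la=\la_*$ and $J(v_n)\to J(V)$. In particular $v_n\to V$ in $L^2$.

If $p<2^*$, the second variation of the functional at $V$ equals the quadratic
form of $L_V$ on the hyperplane $\{\va\in H^s:\langle V,\va\rangle=0\}$. This form
is therefore nonnegative there, while its value at $V$ is $-(p-2)\|V\|_p^p<0$. So
$L_V$ has Morse index one, and $V=Q$ by (C).

In the last two cases the limit does not depend on the subsequence, so the whole
family converges. This gives (iii) and, after rescaling $U_{\la_*}$ to $U_1$,
also (i).\qed

\section{Local uniqueness}\label{s:uni}

\begin{proof}[\bf Proof of Theorem \ref{t:uni}]
Suppose that there are two distinct radial ground states for each term of a
sequence $\eps_n\to0$. Rescale them as in Section \ref{s:prof} to $v_n$ and
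$\tilde v_n$. Both converge in $L^2\cap L^\infty$ to $V$, where $V=Q$ if $p<2^*$
and $V=U_{\la_*}$ if $p=2^*$. The function
$\psi_n:=(v_n-\tilde v_n)/\|v_n-\tilde v_n\|_2$ satisfies
\begin{equation}\label{lin}
\fl\psi_n+a_n\psi_n=W_n\psi_n,\qquad
W_n:=a_n+\int_0^1G_n''\big(tv_n+(1-t)\tilde v_n\big)\,dt .
\end{equation}
Here $W_n\to W:=(p-1)V^{p-2}$ uniformly, and $|W_n|\le C(1+|x|)^{-N(p-2)/2}$ by
\eqref{dom}. Testing with $\psi_n$ shows that $(\psi_n)$ is bounded in $H^s$. Along
a subsequence it converges, weakly in $H^s$ and strongly in $L^2_{\rm loc}$, to a
radial function $\psi$ with $\fl\psi+a\psi=W\psi$.

\smallskip\noindent{\bf Claim 1:} $\psi\ne0$.

Let $\tau:=\infty$ if $p<2^*$ and $\tau:=N/(2s)$ if $p=2^*$, and put
$\frac1r:=\frac12+\frac1\tau$. Then $\|\psi_n\|_2\le C\|W_n\psi_n\|_r$. For
$p<2^*$ this follows from \eqref{lin} and $a_n=1$. For $p=2^*$ it follows from
$(|\xi|^{2s}+a_n)^{-1}\le|\xi|^{-2s}$ and the Hardy--Littlewood--Sobolev
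inequality $\|(-\Delta)^{-s}g\|_2\le C\|g\|_r$, which is valid as $N>4s$. By
H\"older's inequality,
\[
1\le C_R\|\psi_n\|_{L^2(B_R)}+C\|W_n\|_{L^\tau(\Rn\setminus B_R)} .
\]
For large $R$ the last term is at most $\frac12$ for all $n$. The claim follows.

\smallskip\noindent{\bf Claim 2:} $\psi=0$.

For $p<2^*$ this follows from (C), since $\psi$ is radial. Let $p=2^*$. All
derivatives of $W$ are bounded, so the equation $\fl\psi=W\psi$ gives inductively
$\psi\in H^t$ for every $t$. Thus $\psi$ is bounded, and by (D) it equals
$\beta\,\partial_\la U_\la|_{\la=\la_*}$ for some $\beta\in\R$.

Comparing \eqref{vn} with $[v_n]^2=\int G_n'(v_n)v_n$, and using $a_n=b_n$, we get
\[
\int P(v_n)=0,\qquad
P(t):=\Big(\frac p2-1\Big)t^2-\Big(1-\frac pq\Big)|t|^q .
\]
The same holds for $\tilde v_n$. Subtracting the two identities gives
\[
\int\psi_n\int_0^1P'\big(tv_n+(1-t)\tilde v_n\big)\,dt\,dx=0 .
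\]
Since $P'$ is locally Lipschitz, the inner integral tends to $P'(V)$ in $L^2$.
Hence
\[
0=\int P'(V)\psi=\beta\,\frac d{d\la}\Big|_{\la=\la_*}\int P(U_\la).
\]
The last derivative is positive, because $\|U_\la\|_2^2$ scales as a positive
power of $\la$ and $\|U_\la\|_q^q$ as a negative power. So $\beta=0$.

The two claims contradict each other, and the theorem is proved.
\end{proof}

\end{document}
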